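\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathsf G_2'}
\newcommand{\Tor}{\mathsf T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Ein}{\mathsf{Ein}^{2,3}}
\newcommand{\hEin}{\widehat{\mathsf{Ein}}{}^{2,3}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\CC}{\mathscr C}
\newcommand{\FF}{\mathscr F}
\newcommand{\MM}{\mathscr M}

\title[Geometric Structures for the $\G$-Hitchin Component: A Short Proof]{A Short Proof of Evans' Theorem on Geometric Structures for the $\G$-Hitchin Component}
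\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evans identified the $\G$-Hitchin component of a closed surface $S$ with a moduli space $\MM$ of $(\G,\Ein)$-structures on the bundle $UTS\oplus UTS\oplus\underline{\R_+}$. We give a short proof of this theorem. A single moving frame parametrizes $\MM$ by pairs consisting of a complex structure and a holomorphic sextic differential, and in these coordinates the holonomy map is Labourie's homeomorphism. The argument uses neither the Collier--Toulisse theory of almost-complex curves nor the implicit function theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two. For a split real simple adjoint group $G$, Hitchin \cite{Hit92} found a component $\Hit(S,G)$ of the character variety of $\pi_1S$ which contains the Fuchsian representations and is homeomorphic to a Euclidean space. When $G=\mathsf{PSL}_2\R$, its points are the holonomies of hyperbolic structures, and one would like a comparable description for other groups.

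For $\mathsf{SL}_3\R$, the answer is given by convex projective structures on $S$ \cite{Gol90,CG93}. For $\mathsf{PSL}_4\R$ and $\mathsf{PSp}_4\R$, Guichard and Wienhard \cite{GW08} used projective structures on the unit tangent bundle $UTS$. Collier, Tholozan and Toulisse \cite{CTT19} later built photon structures and conformally flat Lorentz structures for $\mathsf{SO}_0(2,3)$ out of maximal surfaces. A general, less explicit, answer comes from domains of discontinuity \cite{GW12}.

The split exceptional group $\G$ was treated by Evans \cite{Eva24}. His structures are modeled on the projectivized null cone $\Ein$ of $\R^{3,4}$, with its $\G$-invariant $(2,3,5)$-distribution $\mathscr D$. They live on the bundle $\pi:\CC\to S$ given by $\CC=UTS\oplus UTS\oplus\underline{\R_+}$, whose fiber at $p$ is $UT_pS\times UT_pS\times\R_+$. They satisfy three conditions, which we recall in Section \ref{sec:def}. (Different structures, on closed $5$-manifolds, have since been constructed by Davalo and Evans \cite{DE25}.) The purpose of this paper is to give a simpler proof of the main theorem of \cite{Eva24}.

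\medskip
\noindent\textbf{Theorem A} (Evans). \emph{Let $\MM$ be the moduli space of cyclic-fibered, compatible, radial $(\G,(\Ein,\mathscr D))$-structures on $\CC$. Send a structure with holonomy $\rho\circ\pi_*$ to the class of $\rho$. The resulting map $\alpha$ is a homeomorphism from $\MM$ onto $\Hit(S,\G)$.}

\subsection{Remarks on the Proof of the Main Theorem}

Let $\mathcal E_6$ be the bundle of holomorphic sextic differentials over Teichm\"uller space. Work of Hitchin, Baraglia and Labourie provides a homeomorphism $\Psi:\mathcal E_6\to\Hit(S,\G)$, recalled as Theorem \ref{thm:HBL}. Evans relies on this theorem, and so do we. Apart from textbook material, it is the only result we quote. We construct a continuous surjection
\[
s:\mathcal E_6\longrightarrow\MM\qquad\text{with}\qquad \alpha\circ s=\Psi .
\]
Since holonomy is continuous, Theorem A follows. The proof is shorter than the original for three reasons.

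\begin{enumerate}
\item Evans passes through the moduli space of equivariant alternating almost-complex curves. He needs two theorems of Collier and Toulisse \cite{CT23}, one relating these curves to cyclic surfaces and one detecting the Hitchin stratum, as well as a geometric model of $\mathsf G_2^\C/\Tor$. We bypass all of this. The surface attached to a structure in $\MM$ has a normalized frame whose Maurer--Cartan form is already Hitchin's connection (Proposition \ref{prop:frame}).
\item Evans obtains the continuity of $\alpha^{-1}$ from the implicit function theorem. Inverting the linearized Hitchin system requires an additional a priori estimate and a Fredholm index argument. We do not linearize. Evaluating the equation where two solutions are farthest apart gives uniqueness and continuous dependence at once (Lemma \ref{lem:stable}).
\item Evans recovers the Frenet splitting from a developed fiber by studying the cross product on $(3,2)$-planes. We read it off from the boundary of the fiber (Lemma \ref{lem:family}).
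\end{enumerate}

Several ingredients are not new. The developing map is due to Evans, who modeled it on \cite{CTT19}. So are the inequality of Lemma \ref{lem:ineq}, its use in proving that this map is an immersion, and the reparametrization of the radial coordinate. See \cite{DL20} for inequalities of the same kind. The link between Toda equations, cyclic surfaces and almost-complex curves was developed in \cite{Bar10,Bar15,Lab17,CT23,Nie24}, and Proposition \ref{prop:frame} is a direct proof of the case we need. The convexity behind Lemma \ref{lem:stable} was used by Miyatake \cite{Miy21} to prove existence and uniqueness for equations of this type.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states Theorem \ref{thm:HBL}. Section \ref{sec:to} builds a developing map from each point of $\mathcal E_6$. Section \ref{sec:from} defines $\MM$ and proves Theorem A. Appendix \ref{app} contains the two applications of the maximum principle.

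\section{Preliminaries}\label{sec:prelim}

\subsection{$\mathsf G_2$ Preliminaries}
Let $V\cong\R^{3,4}$ be the imaginary split octonions, with inner product $\langle\cdot,\cdot\rangle$ and cross product $\times$. The group $\G$ of automorphisms of $\times$ is a closed subgroup of $\mathsf{SO}_0(3,4)$. It preserves $\mathscr D$, so we omit $\mathscr D$ from now on. Write the octonion units in bold and let $i=\sqrt{-1}$. A basis of $V\otimes\C$ is given by
\[
e_0=\mathbf i,\qquad e_1=\frac{\mathbf l-i\,\mathbf{il}}{\sqrt2},\qquad e_2=\frac{\mathbf j-i\,\mathbf k}{\sqrt2},\qquad e_3=\frac{\mathbf{kl}+i\,\mathbf{jl}}{\sqrt2},\qquad e_{-k}=\overline{e_k}.
\]
The only nonzero inner products are $\langle e_k,e_{-k}\rangle=(-1)^k$, and
\[
e_0\times e_1=ie_1,\qquad e_0\times e_2=ie_2,\qquad e_0\times e_3=-ie_3,\qquad e_1\times e_2=\sqrt2\,i\,e_3 .
\]
Let $T_0,N_0,B_0\subset V$ be the planes spanned by the real and imaginary parts of $e_1,e_2,e_3$, respectively. A \emph{splitting} is a $\G$-translate $(x,T,N,B)$ of $(e_0,T_0,N_0,B_0)$. Thus $V=\R x\oplus T\oplus N\oplus B$ orthogonally, with $\R x$ and $N$ positive and $T$ and $B$ negative.

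Let $\fa$ be the space of maps $e_k\mapsto\lambda_ke_k$ with $\lambda_k\in\R$, $\lambda_{-k}=-\lambda_k$ and $\lambda_3=\lambda_1+\lambda_2$. We use $(\lambda_1,\lambda_2)$ as coordinates on $\fa$. The stabilizer of the model splitting is the compact torus $\Tor=\exp(i\fa)$, so the space of splittings is $\G/\Tor$. We need two simple roots $a_1,a_2$ of $\mathfrak g_2^\C$ and the lowest root $a_0=-3a_1-2a_2$. They have the following root vectors, which kill the basis vectors not shown.\footnote{A skew endomorphism of weight $a_0$ or $a_2$ is unique up to scale. For $a_1$ there are two coefficients, and their ratio is found by applying the Leibniz rule to $e_0\times e_2=ie_2$.}
\[
\begin{array}{c|c|l|c}
j& a_j&\multicolumn{1}{c|}{E_j}&H_j\\ \hline
0&-\lambda_1-2\lambda_2& e_2\mapsto e_{-3},\quad e_3\mapsto e_{-2}&(0,-1)\\
1&\lambda_1& e_{-3}\mapsto e_{-2},\quad e_{-1}\mapsto\sqrt2e_0,\quad e_0\mapsto\sqrt2e_1,\quad e_2\mapsto e_3&(2,-1)\\
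2&\lambda_2-\lambda_1& e_{-2}\mapsto e_{-1},\quad e_1\mapsto e_2&(-1,1)
\end{array}
\]
Here $H_j=[E_j,\overline{E}_j]\in\fa$, and the bar is conjugation with respect to $V$. It acts on $\fa$ by $-1$ and sends the matrix $E_j$ to its transpose. For $j\ne k$ we have $[E_j,\overline E_k]=0$, since $a_j-a_k$ is not a root. With the inner product $(H,H')=\frac12\operatorname{tr}(HH')$ on $\fa$,
\begin{equation}\label{eq:dual}
(H_0,\cdot)=a_0,\qquad (H_1,\cdot)=3a_1,\qquad (H_2,\cdot)=a_2 .
\end{equation}
Let $\chi_j$ be the character with differential $a_j$. Then $(\chi_1,\chi_2):\Tor\to\mathsf U(1)^2$ is an isomorphism and $\chi_0\chi_1^3\chi_2^2=1$. Finally, $Z\in\fa$ denotes the element with $\lambda_k=k$, so that $a_1(Z)=a_2(Z)=1$.

\subsection{Higgs Bundle Preliminaries}
Let $\mathcal P$ be the space of pairs $(J,q)$, where $J$ is a complex structure inducing the orientation of $S$ and $q$ is a holomorphic sextic differential. Give $\mathcal P$ the $C^\infty$ topology. Then $\mathcal E_6=\mathcal P/\Diff_0(S)$, and its usual topology is the quotient topology (cf.\ \cite{EE69}). Fix an area form on $S$. Let $\sigma$ be the $J$-conformal metric with this area form, let $\kappa$ be its curvature, and put $\Delta=\sigma^{-1}\partial_z\partial_{\bar z}$ and $|q|_\sigma^2=|q|^2/\sigma^6$.

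The cyclic Higgs bundle of $(J,q)$ is $\bigoplus_k\C e_k\otimes K^{-k}$, where $K$ is the canonical bundle. In the frame $(e_k\otimes\partial_z^k)$, its Higgs field is
\[
\varphi=(q_0E_0+q_1E_1+q_2E_2)\,dz,\qquad q=q_0\,dz^6,\quad q_1=q_2=1 .
\]
A function $w:S\to\fa$ defines a diagonal Hermitian metric $h=e^{2u}$, where $2u=w+Z\log\sigma$. In the same frame, the connection $\nabla^h+\varphi+\varphi^{*h}$ has connection form
\begin{equation}\label{eq:holform}
2\partial u+\varphi+\Ad(e^{-2u})\overline\varphi .
\end{equation}
Multiplying the frame by $e^{-u}$ makes it unitary and turns \eqref{eq:holform} into the $\mathfrak g_2'$-valued form
\begin{equation}\label{eq:unitary}
\partial u-\bar\partial u+\Ad(e^{u})\varphi+\Ad(e^{-u})\overline\varphi .
\end{equation}
This is Hitchin's reduction to the split real form. The formulas make sense for any smooth $q$, and the curvature of \eqref{eq:holform} is
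\[
\Big(\sum_j|q_j|^2e^{2a_j(u)}H_j-2u_{z\bar z}-(\partial_{\bar z}q_0)E_0+\overline{(\partial_{\bar z}q_0)}\,e^{2a_0(u)}\overline E_0\Big)\,dz\wedge d\bar z .
\]
So the connection is flat if and only if $q$ is holomorphic and $w$ solves the Toda equation
\begin{equation}\label{eq:toda}
\Delta w=P(w):=|q|^2_\sigma\, e^{a_0(w)}H_0+e^{a_1(w)}H_1+e^{a_2(w)}H_2+\tfrac{\kappa}{2}Z .
\end{equation}

\begin{theorem}[{\cite{Hit92}, \cite[\S4]{Bar15}, \cite[Theorem 1.2.1]{Lab17}}]\label{thm:HBL}
For each $(J,q)\in\mathcal P$, equation \eqref{eq:toda} has a smooth solution, and the holonomy $\Psi(J,q)$ of the resulting flat connection lies in $\Hit(S,\G)$. The induced map $\Psi:\mathcal E_6\to\Hit(S,\G)$ is a homeomorphism.
\end{theorem}

The solution is unique by Lemma \ref{lem:stable}. The references normalize the root vectors differently, which only multiplies $q$ by a nonzero constant.

\section{From Representations to Geometric Structures}\label{sec:to}

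By Theorem \ref{thm:HBL}, a Hitchin representation is described by a pair $(J,q)$. In this section we turn the pair into a moving splitting of $V$, and then into a developing map.

\subsection{Cyclic Surfaces and the Almost-Complex Curve}
A \emph{frame} of a smooth map $\FF=(\nu,T,N,B):\tilde S\to\G/\Tor$ is a local lift $F$ to $\G$.

\begin{definition}\label{def:cyclic}
The map $\FF$ is a \textbf{cyclic surface} if, for a complex structure $J$ inducing the orientation of $\tilde S$, the Maurer--Cartan forms of its frames have the shape
\begin{equation}\label{eq:MC}
F^{-1}dF=\theta+\Phi+\overline\Phi,\qquad \Phi=\phi_0E_0+\phi_1E_1+\phi_2E_2 ,
\end{equation}
where $\theta$ is $i\fa$-valued, the $\phi_j$ are $(1,0)$-forms, $\phi_1$ is nowhere zero, and $\phi_2\not\equiv0$. We call $\FF$ \textbf{regular} if $\phi_2$ is nowhere zero.
\end{definition}

This is the condition of \cite[\S4.2--4.3]{Eva24} written in a frame. There, $\FF$ is composed with $\G/\Tor\hookrightarrow\mathsf G_2^\C/\Tor$. It is required to be tangent to the distribution given by the elements $\Phi+\overline\Phi$, and to be an oriented holomorphic curve for the complex structure that multiplies $\Phi$ by $i$. The roots $-\beta,-\alpha,\gamma$ of that paper are our $a_1,a_2,a_0$.

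Put $f_k=Fe_k$, so that $f_0=\nu$. Applying \eqref{eq:MC} to $e_0,e_1,e_2$ gives
\begin{equation}\label{eq:frenet}
\begin{aligned}
d\nu&=\sqrt2\,(\phi_1f_1+\overline{\phi_1}f_{-1}),\\
df_1&\equiv\phi_2f_2 &&\bmod\ \nu,\ f_1,\\
df_2&\equiv\phi_1f_3+\phi_0f_{-3} &&\bmod\ f_1,\ f_2 .
\end{aligned}
\end{equation}
Hence $\nu$ is an immersion into the pseudosphere $\{\langle x,x\rangle=1\}$ with tangent plane $T$, and it is almost-complex: $d\nu\circ J=\nu\times d\nu$. Its differential and second fundamental form are
\begin{equation}\label{eq:sff}
d\nu(X)=2\sqrt2\operatorname{Re}\big(\phi_1(X)f_1\big),\qquad \sff(X,Y)=2\sqrt2\operatorname{Re}\big(\phi_2(X)\phi_1(Y)f_2\big).
\end{equation}

Now suppose that $\FF$ is regular and equivariant under some $\rho:\pi_1S\to\G$. Replacing $F$ by $F\tau$, with $\tau$ valued in $\Tor$, multiplies $\phi_j$ by $\chi_j(\tau)^{-1}$. So $J$, the sextic differential $\phi_0\phi_1^3\phi_2^2$ and the metrics $|\phi_j|^2$ do not depend on the frame. They are also unchanged by left translation, so they descend to $S$. The \emph{invariants} of $\FF$ are the triple $(J,q,w)$ on $S$ defined by
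\begin{equation}\label{eq:inv}
q=\phi_0\phi_1^3\phi_2^2,\qquad |\phi_j|^2=e^{a_j(w)}\sigma\quad(j=1,2).
\end{equation}

\begin{proposition}\label{prop:frame}\leavevmode
\begin{enumerate}
\item[(a)] If $(J,q,w)$ are the invariants of a $\rho$-equivariant regular cyclic surface, then $(J,q)\in\mathcal P$, the function $w$ solves \eqref{eq:toda}, and $[\rho]=\Psi(J,q)$.
\item[(b)] Each $(J,q)\in\mathcal P$ arises from exactly one $\G$-orbit of equivariant regular cyclic surfaces.
\item[(c)] A surface $\FF_{J,q}$ in this orbit can be chosen to depend continuously on $(J,q)$, for $C^\infty$ convergence on compact sets.
\end{enumerate}
\end{proposition}

\begin{proof}
Take any smooth triple $(J,q,w)$, with no equations imposed, and a nowhere zero vector field $X$ on an open subset of $\tilde S$. There are unique $(1,0)$-forms $\phi_j$ satisfying \eqref{eq:inv} with $\phi_1(X),\phi_2(X)>0$. There is then a unique $i\fa$-valued $1$-form $\theta$ with
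\begin{equation}\label{eq:theta}
d\phi_j+a_j(\theta)\wedge\phi_j=0\qquad(j=1,2),
\end{equation}
because wedging with $\phi_j$ is a bijection from imaginary $1$-forms to complex $2$-forms. Put $\omega_X=\theta+\Phi+\overline\Phi$. We make two observations.

First, a regular cyclic surface with invariants $(J,q,w)$ has a unique frame with $\phi_1(X),\phi_2(X)>0$, which we call its $X$-frame. The Maurer--Cartan form of this frame is $\omega_X$, since \eqref{eq:theta} is the $E_j$-component of the Maurer--Cartan equation.

Second, changing $X$ changes $\omega_X$ by a $\Tor$-valued gauge transformation. For $X=\partial/\partial x$, in a holomorphic coordinate $z=x+iy$, we get $\phi_j=q_je^{a_j(u)}dz$ and $\theta=\partial u-\bar\partial u$. In that case $\omega_X$ is the form \eqref{eq:unitary}. So, for any $X$, the form $\omega_X$ is flat exactly when $q$ is holomorphic and $w$ solves \eqref{eq:toda}.

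(a) Maurer--Cartan forms are flat, which gives the first two claims. If $F$ is the $\partial/\partial x$-frame, then the trivial connection on $\tilde S\times(V\otimes\C)$ has the form \eqref{eq:holform} in the frame $Fe^u$. The corresponding frame for another coordinate $z'$ is $Fe^u\tau$, with $\tau$ valued in the complexification of $\Tor$. Comparing coefficients of $E_1$ and $E_2$ gives $\chi_1(\tau)=\chi_2(\tau)=dz/dz'$, that is, $\tau=(dz/dz')^Z$. So these frames transform like $(e_k\otimes\partial_z^k)$. They therefore identify the flat bundle of $\rho$ with the flat bundle of Theorem \ref{thm:HBL}, real structures included.

(b) By Theorem \ref{thm:HBL} and Lemma \ref{lem:stable}, the pair $(J,q)$ determines exactly one solution $w$. Fix a point $p_0\in\tilde S$ and a nowhere zero vector field $X$ on all of $\tilde S\cong\R^2$. Integrate the flat form $\omega_X$ to a map $F:\tilde S\to\G$ with $F(p_0)=1$, and put $\FF_{J,q}=F\Tor$. This is a regular cyclic surface with invariants $(J,q,w)$. By the first observation, any other such surface has $X$-frame $gF$ for a unique $g\in\G$, and so equals $g\FF_{J,q}$ for a unique $g$. Applying this to $\FF_{J,q}\circ\gamma$, for $\gamma\in\pi_1S$, shows that $\FF_{J,q}$ is equivariant.

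(c) The function $w$ depends continuously on $(J,q)$ by Lemma \ref{lem:stable}. The form $\omega_X$ is a smooth function of the $1$-jet of $(J,q,w)$. Finally, $F$ depends continuously on $\omega_X$, since it is obtained by solving linear ordinary differential equations.
\end{proof}

\subsection{The Developing Map}
We regard points of $UTS$ as tangent rays, and let $\overline\CC=UT\tilde S\oplus UT\tilde S\oplus\underline{\R_+}$, a $\pi_1S$-cover of $\CC$. Let $\FF$ be a $\rho$-equivariant regular cyclic surface. By \eqref{eq:sff}, the vectors $d\nu(X)\in T$ and $\sff(X,Y)\in N$ are nonzero when $X$ and $Y$ are. Let $t(X)$ and $n(X,Y)$ be their positive multiples with $\langle t,t\rangle=-1$ and $\langle n,n\rangle=1$. The developing map of \cite[\S3.2]{Eva24} is
\begin{equation}\label{eq:dev}
\dev_\FF:\overline\CC\to\Ein,\qquad \dev_\FF(p,X,Y,r)=[\xi],\qquad \xi=\nu(p)+\sqrt{1+r^2}\;t(X)+r\,n(X,Y).
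\end{equation}

\begin{lemma}\label{lem:dev}
The map $\dev_\FF$ is a $\rho$-equivariant local diffeomorphism.
\end{lemma}

\begin{proof}
Equivariance is clear. By \eqref{eq:sff}, the angles of $t$ and $n$ in the frame are $\arg\phi_1(X)$ and $\arg\phi_2(X)+\arg\phi_1(Y)$. So $(X,Y)\mapsto(t,n)$ is a diffeomorphism from $UT_p\tilde S\times UT_p\tilde S$ onto the product of the unit circles of $T_p$ and $N_p$. Since $\langle\xi,\nu(p)\rangle=1$, the map $\dev_\FF$ embeds each fiber.

Now take a vector in the kernel of the differential, and let $W\in T_p\tilde S$ be its projection. The derivative of $\xi$ along this vector is a multiple of $\xi$, so it has no $f_3$-component. Write $rn=cf_2+\bar cf_{-2}$, with $c\neq0$. By \eqref{eq:frenet}, that component is
\[
c\,\phi_1(W)+\bar c\;\overline{\phi_0(W)} .
\]
Lemma \ref{lem:ineq} says that $|\phi_0|<|\phi_1|$, so $W=0$. The vector is thus tangent to a fiber, and hence zero. Both manifolds have dimension five.
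\end{proof}

\section{From Geometric Structures to Representations}\label{sec:from}

We now recall the definition of $\MM$ from \cite[\S4]{Eva24}, show that each of its points comes from \eqref{eq:dev}, and prove Theorem A.

\subsection{$(\mathbb S^1\times\mathbb S^1\times\R_+)$-Families}
Let $\hEin$ be the space of null rays in $V$. The \emph{family} of a splitting $(x,T,N,B)$ is
\[
\mathscr S=\Big\{\,[\,x+\sqrt{1+r^2}\,t+r\,n\,]\ :\ r>0,\ t\in T,\ n\in N,\ \langle t,t\rangle=-1,\ \langle n,n\rangle=1\Big\}\subset\hEin .
\]

\begin{lemma}\label{lem:family}
A family determines its splitting.
\end{lemma}

\begin{proof}
The rays of $\mathscr S$ are $[x\cos\vartheta+t+n\sin\vartheta]$ with $0<\vartheta<\pi/2$. So $\overline{\mathscr S}\setminus\mathscr S$ has two components: the circle $\{[x+t]\}$, which spans $\R x\oplus T$, and the torus $\{[t+n]\}$, which spans $T\oplus N$. The two spans meet in $T$. Orthogonal complements then give $\R x$, $N$ and $B$. The sign of $x$ is fixed by the condition $\langle x,\cdot\rangle>0$ on $\mathscr S$.
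\end{proof}

\subsection{The Moduli Space $\MM$ of Geometric Structures}\label{sec:def}
Let $\dev$ be a local diffeomorphism from the universal cover of $\CC$ to $\Ein$, equivariant under $\hol:\pi_1\CC\to\G$.

\begin{definition}\label{def:CCR}
The pair $(\dev,\hol)$ is \textbf{cyclic-fibered} if the following hold.
\begin{itemize}
\item We have $\hol=\rho\circ\pi_*$ for some $\rho:\pi_1S\to\G$, and $\dev$ has an equivariant lift to $\hEin$. Both maps then descend to $\overline\CC$.
\item The lift sends each fiber $\overline\CC_p$ onto a family, and the splittings $\FF(p)=(\nu,T,N,B)(p)$ of these families form a cyclic surface.
\end{itemize}
The lift can then be written as $[\nu+\sqrt{1+R^2}\,t+R\,n]$ for unique smooth functions $R>0$, $t\in T$, $n\in N$ on $\overline\CC$ with $\langle t,t\rangle=-1$ and $\langle n,n\rangle=1$. The pair is
\begin{itemize}
\item \textbf{compatible} if $\R_+t=\R_+d\nu(X)$ and $\R_+n=\R_+\sff(X,Y)$ at every point $(p,X,Y,r)$;
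\item \textbf{radial} if $R$ depends only on $(p,r)$ and each $R(p,\cdot)$ is an increasing diffeomorphism of $\R_+$.
\end{itemize}
A pair with all three properties is a \textbf{CCR pair}.
\end{definition}

Let $\MM'$ be the space of CCR pairs, with the topology of $C^\infty$ convergence of developing maps on compact sets. Let $\Diff_F(\CC)$ be the group of maps
\[
(p,X,Y,r)\longmapsto\big(f(p),df(X),df(Y),R(p,r)\big),
\]
where $f\in\Diff_0(S)$, the function $R:S\times\R_+\to\R_+$ is smooth, and each $R(p,\cdot)$ is an increasing diffeomorphism. We denote this map by $\psi_f$ when $R(p,r)=r$, and by $\psi_R$ when $f=\mathrm{id}$. The group acts on $\overline\CC$ through the lift $\tilde f$ that commutes with $\pi_1S$. The moduli space is
\[
\MM=\MM'/(\Diff_F(\CC)\times\G),
\]
with the quotient topology, where the factors act on developing maps by pre- and post-composition.\footnote{This is the equivalence relation on marked structures in \cite[\S4.4]{Eva24}. There the map $(p,r)\mapsto(f(p),R(p,r))$ is also asked to be isotopic to the identity through maps of the same kind. This is automatic: deform $R$ linearly to $r$, and then deform $f$ to the identity.} The first factor does not change $\rho$ and the second conjugates it. So $\alpha[(\dev,\hol)]=[\rho]$ is a well-defined map into $\mathsf{Hom}(\pi_1S,\G)/\G$. Note also that, by \eqref{eq:dev},
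\begin{equation}\label{eq:natural}
\dev_{g\FF\circ\tilde f}=g\circ\dev_\FF\circ\psi_f\qquad(g\in\G,\ f\in\Diff_0(S)).
\end{equation}

\begin{lemma}\label{lem:normal}
The developing maps of CCR pairs are exactly the maps $\dev_\FF\circ\psi_R$, where $\FF$ is an equivariant regular cyclic surface and $\psi_R\in\Diff_F(\CC)$.
\end{lemma}

\begin{proof}
Each such map is an equivariant local diffeomorphism by Lemma \ref{lem:dev}. The ray of $\xi$ provides a lift, which sends $\overline\CC_p$ onto the family of $\FF(p)$ by the first paragraph of the proof of that lemma. Compatibility and radiality hold by construction.

Conversely, take a CCR pair. By Lemma \ref{lem:family}, its cyclic surface $\FF$ is $\rho$-equivariant, and hence its function $R$ is $\pi_1S$-invariant. Compatibility forces $\sff(X,Y)\neq0$, so $\FF$ is regular by \eqref{eq:sff}. It also says that $t=t(X)$ and $n=n(X,Y)$. Radiality says that $\psi_R\in\Diff_F(\CC)$. Thus $\dev=\dev_\FF\circ\psi_R$.
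\end{proof}

\subsection{The Descended Holonomy Map}

\begin{theorem}[Theorem A]
The map $\alpha$ is a homeomorphism from $\MM$ onto $\Hit(S,\G)$.
\end{theorem}

\begin{proof}
Consider the map $\mathcal P\to\MM'$ that sends $(J,q)$ to $\dev_{\FF_{J,q}}$. It is continuous by Proposition \ref{prop:frame}(c), since \eqref{eq:dev} is a smooth function of the $2$-jet of $\nu$. For $f\in\Diff_0(S)$, the surface $\FF_{J,q}\circ\tilde f$ gives the pair $f^*(J,q)$. By Proposition \ref{prop:frame}(b) and \eqref{eq:natural}, our map therefore descends to a continuous map $s:\mathcal E_6\to\MM$.

The map $s$ is surjective by Lemma \ref{lem:normal} and Proposition \ref{prop:frame}(a,b). Moreover $\alpha\circ s=\Psi$ by Proposition \ref{prop:frame}(a). Theorem \ref{thm:HBL} now shows that $\alpha$ is a bijection onto $\Hit(S,\G)$, with continuous inverse $s\circ\Psi^{-1}$.

It remains to recall why holonomy is continuous. The image of a developing map is open in the quadric $\Ein$, so it lies in no finite union of hyperplanes. Hence there are points $y_0,\dots,y_7\in\overline\CC$ whose images form a projective frame of $\mathbb P(V)$, and the same points work for all nearby developing maps. For $\gamma\in\pi_1S$, the element $\rho(\gamma)\in\mathsf{SL}_7\R\cong\mathsf{PGL}_7\R$ is the unique one taking the frame $(\dev(y_k))$ to the frame $(\dev(\gamma y_k))$. So it depends continuously on $\dev$.
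\end{proof}

\appendix
\section{Two Estimates for the Toda Equation}\label{app}

Both lemmas depend only on equation \eqref{eq:toda}. For the invariants of a regular cyclic surface, the function $\eta$ in the first lemma is $|\phi_0|^2/|\phi_1|^2$.

\begin{lemma}\label{lem:ineq}
If $(J,q)\in\mathcal P$ and $w$ solves \eqref{eq:toda}, then $\eta:=|q|_\sigma^2\,e^{(a_0-a_1)(w)}<1$ on $S$.
\end{lemma}

\begin{proof}
The functional $a_0-a_1$ takes the values $2,-2,0,-6$ on $H_0,H_1,H_2,Z$. Away from the zeros of $q$ we have $\Delta\log|q|_\sigma^2=3\kappa$, and therefore
\[
\Delta\log\eta=2e^{a_1(w)}(\eta-1)=c\log\eta
\]
for a smooth function $c>0$. Suppose that $\max\eta\geq1$. By the strong maximum principle \cite[Theorem 3.5]{GT01}, the closed set where this maximum is attained is open. Then $\eta$ is a positive constant and $q$ has no zeros. This is impossible, because $\deg K^6>0$.
\end{proof}

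\begin{lemma}\label{lem:stable}
Let $(J_m,q_m)\to(J,q)$ in $\mathcal P$, and let $w_m$ and $w$ be solutions of the corresponding equations \eqref{eq:toda}. Then $w_m\to w$ in $C^\infty(S,\fa)$. In particular, taking a constant sequence, the solution of \eqref{eq:toda} is unique.
\end{lemma}

\begin{proof}
Write the $m$-th equation as $\Delta_mw_m=P_m(w_m)$. Since $w$ is a fixed smooth function and the coefficients converge,
\[
\varepsilon_m:=\max_S|\Delta_mw-P_m(w)|\longrightarrow0 .
\]
Put $v=w_m-w$. At a point where $|v|$ is largest, \eqref{eq:dual} gives
\[
0\ \geq\ \tfrac12\Delta_m|v|^2\ \geq\ (\Delta_mv,v)\ \geq\ \sum_{j=0}^2c_j\big(e^{a_j(v)}-1\big)a_j(v)-\varepsilon_m|v| ,
\]
where $c_0\geq0$, $c_1=3e^{a_1(w)}$ and $c_2=e^{a_2(w)}$. Choose constants $b,\delta>0$, independent of $m$, such that $c_1,c_2\geq b$ on $S$ and $\max(|a_1|,|a_2|)\geq\delta|\cdot|$ on $\fa$. Since $(e^y-1)y\geq|y|(1-e^{-|y|})$ for real $y$, every term of the sum is nonnegative, and one of them is at least $b\delta|v|(1-e^{-\delta|v|})$. Therefore
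\[
b\delta\big(1-e^{-\delta\max|w_m-w|}\big)\leq\varepsilon_m ,
\]
and $w_m\to w$ uniformly.

The functions $\Delta_mw_m=P_m(w_m)$ are now uniformly bounded, and the coefficients of $\Delta_m$ and $P_m$ converge smoothly. The interior $L^p$ and Schauder estimates \cite[Chapters 9 and 6]{GT01} bound $w_m$ first in $C^{1,1/2}$ and then in every $C^k$. By the Arzel\`a--Ascoli theorem, the convergence is smooth.
\end{proof}

\end{document}
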